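\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fp}{\mathfrak{p}}
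\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rank}{rank}

\title{Split Jacobians via Mumford Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Urbanik and Yang that curves whose Jacobians have a prescribed prime-to-$p$ splitting type are Zariski dense in $\sfM_{g,\IF_p}$, provided that the splitting locus has positive expected dimension. The proof uses the periods of Mumford curves and a dimension count for banded symmetric matrices. It also removes the assumption that $p$ is large.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main Result}

The most basic way for a Jacobian to acquire extra endomorphisms is to split up to isogeny, and it is natural to ask which splittings occur on a dense set of curves. Urbanik and Yang \cite{UY} recently proved density in large characteristic for every splitting that a dimension count predicts to occur in positive-dimensional families. In this paper we reprove their theorem by a short argument which works in every positive characteristic.

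We adopt their terminology.

\begin{definition}
Let $\bg = (g_1, \dots, g_m)$ be a partition of $g$. An abelian variety is \textbf{prime-to-$p$ of splitting type} $\bg$ if it receives an isogeny of degree prime to $p$ from a product $A_1 \times \cdots \times A_m$ with $\dim A_j = g_j$. For any tuple $\bc = (c_1, \dots, c_m)$ of non-negative integers with sum $c$, set
\[
\delta(\bc) = \binom{c+1}{2} - \sum_{j} \binom{c_j+1}{2} = \sum_{i<j} c_i c_j .
\]
\end{definition}

Let $\sfM_g$ be the moduli stack of smooth proper curves of genus $g$, and write $\lambda^{\mathrm{can}}$ for the principal polarization of a Jacobian.

\begin{theorem}
\label{thm: main}
Let $\bg$ be a partition of $g$ with $\delta(\bg) < 3g-3$, and let $p$ be any prime. Then the curves whose Jacobians are prime-to-$p$ of splitting type $\bg$ are Zariski dense in $\sfM_{g,\IF_p}$.

More precisely, every non-empty open substack of $\sfM_{g,\IF_p}$ contains a curve $C$ over $\overline{\IF}_p$ for which there are principally polarized abelian varieties $(A_j,\lambda_j)$ of dimension $g_j$, an integer $N$ prime to $p$, and an isogeny
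\[
\psi : A_1 \times \cdots \times A_m \to \Jac(C) \qquad \text{with} \qquad \psi^* \lambda^{\mathrm{can}} = N^2 (\lambda_1 \boxtimes \cdots \boxtimes \lambda_m).
\]
\end{theorem}

\noindent The first assertion is proved in \cite[Thm.~1.2]{UY} for $p$ larger than a constant $r_\bg$, with $r_\bg = 0$ when $\bg = (1,g-1)$. Theorem~\ref{thm: main} shows that one can take $r_\bg = 0$ for every $\bg$. The second assertion gives the polarized form of density in \cite[\S5.5]{UY}, which is the form relevant to the AIM conjecture \cite[Conj.~1.3]{UY}. We do not reprove the other results of \cite{UY}, such as the flatness theorems and the resulting control on the dimension of all components of the splitting locus outside a fixed closed subset.

\subsection{Earlier Work --- Complex and Modular}

The splitting locus is the intersection of the Torelli locus with the Hecke translates of $\sfA_{g_1} \times \cdots \times \sfA_{g_m}$ in the moduli space $\sfA_g$ of principally polarized abelian varieties. These translates have codimension $\delta(\bg)$. Three lines of work on such intersections bear on our argument.

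\begin{itemize}
\item[(i)] Over $\IC$, Colombo and Pirola \cite{CP90} proved the density of Jacobians with a factor of dimension $1$, $2$ or $3$. Their method is modelled on Green's criterion for Noether--Lefschetz loci (see \cite{CHM}): one finds a real splitting satisfying a transversality condition, and approximates it by rational ones. We use the same device, with the period matrix of a graph in place of that of a Riemann surface. Much more general density theorems in characteristic zero now follow from the Ax--Schanuel theorem \cite{KU}; see \cite{BBDU} for a recent refinement.

\item[(ii)] In characteristic $p$, the only earlier proof we know is that of \cite{UY}. Adapting a strategy of Ciliberto, Harris and Miranda \cite{CHM}, it inducts on $g$ by smoothing one-nodal curves. Suitable nodal curves are found by point counts resting on Weil II. Smoothing them requires ruling out excess intersection in the boundary. This is done with jet schemes and the mixed Ax--Schanuel theorem, and it is this step which forces $p$ to be large. We keep from \cite{UY} the idea of leaving the boundary by a dimension count, but we start from the deepest stratum. We then need no induction on $g$, no point counting, no jets and no transcendence theory.

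\item[(iii)] For subvarieties of a torus, tropical intersections of the expected dimension lift to actual intersections, by Osserman and Payne \cite{OP13}. Our Proposition~\ref{prop: lifting} is an easy formal analogue, which we prove directly. Tropical methods have been applied to likely intersections in tori by Dill and Gallinaro \cite{DG}.
\end{itemize}

\subsection{Proof Strategy}

Near a stable curve with $3g-3$ nodes, the smoothing parameters $t_e$ of the nodes are coordinates on the moduli space. The Jacobian is a torus modulo a lattice of multiplicative periods, and each period is a monomial in the $t_e$ times a unit. The Jacobian splits if, in a basis of some sublattice of finite index, the $\delta(\bg)$ periods above the diagonal blocks are equal to $1$.

Taking valuations turns these into $\delta(\bg)$ \emph{linear} equations in the valuations of the $t_e$. In \S\ref{sec: mumford} we show that if the linear equations are independent, then every positive integral solution lifts, up to scaling, to a curve with split Jacobian. A given power series in the $t_e$ cannot vanish at this curve if the solution avoids finitely many hyperplanes, and this yields Zariski density.

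What remains is to choose the sublattice, which is a problem of linear algebra in characteristic zero. For a suitable dual graph, the matrices of valuations of periods span the space of symmetric matrices supported on the five central diagonals. In \S\ref{sec: transversality} we solve the problem for this space by one dimension count, which treats all partitions at once. The only substantial outside inputs are classical: the deformation theory and irreducibility of $\overline{\sfM}_g$, and the uniformization of totally degenerate Jacobians.

\subsection{Notations and conventions}

We fix $p$ and $\bg$ as in Theorem~\ref{thm: main}, and set $n = 3g-3$ and $\delta = \delta(\bg)$. Thus $0 \le \delta < n$ and $g \ge 2$. We write $k = \overline{\IF}_p$ and $K = k(\!(\pi)\!)$, with $\pi$-adic valuation $v$. The standard dot product is $\langle\,,\rangle$, and $t^\nu$ means $\prod_e t_e^{\nu_e}$. An \emph{open cone} in a real vector space is a non-empty open subset stable under positive scalars; it need not be convex.

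\section{Mumford Curves}
\label{sec: mumford}

\subsection{Totally Degenerate Abelian Varieties}

We recall the standard uniformization theory; see \cite{Mum72} and \cite[\S2]{BL91}. Let $X$ be a lattice, and let $q : X \times X \to K^\times$ be a symmetric bimultiplicative pairing such that $v \circ q$ is positive definite. Embed $X$ in the torus $\Hom(X,\IG_m)$ by $x \mapsto q(x,-)$. The rigid analytic quotient is a principally polarized abelian variety $A(X,q)$ over $K$ of dimension $\rank X$. Orthogonal direct sums of pairs $(X,q)$ give products of principally polarized abelian varieties.

Suppose that $\alpha : X' \to X$ and $\alpha' : X \to X'$ are homomorphisms with $q(\alpha x', x) = q'(x', \alpha' x)$. Then the map of tori $\chi \mapsto \chi \circ \alpha'$ descends to a homomorphism $A(X',q') \to A(X,q)$. If both varieties are identified with their duals by the principal polarizations, the dual homomorphism is obtained by exchanging $\alpha$ and $\alpha'$.

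\begin{lemma}
\label{lem: splitting}
Let $X' = X_1 \oplus \cdots \oplus X_m$ be a sublattice of finite index $N$ in $X$ such that $q(X_i,X_j) = 1$ for $i \ne j$. Then there is an isogeny $\psi : \prod_j A(X_j,q) \to A(X,q)$ of degree $N^{2 \rank X}$ which pulls the principal polarization back to $N^2$ times the product polarization.
\end{lemma}

\begin{proof}
The product is $A(X',q)$. Since $NX \subseteq X'$, we may take both $\alpha$ and $\alpha'$ to be multiplication by $N$. The resulting homomorphism $\psi$ satisfies $\psi^\vee \circ \psi = [N^2]$.
\end{proof}

\subsection{Periods}

\begin{setup}
\label{setup}
Let $\Gamma$ be a connected trivalent graph such that $X := H_1(\Gamma,\IZ)$ has rank $g$. Its edge set $E$ has $n$ elements. Orient the edges, write $e(x)$ for the coefficient of $e \in E$ in a cycle $x \in X$, and set
\[
\nu(x,y) = \big( e(x)\,e(y) \big)_{e \in E} \in \IZ^E .
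\]
Gluing copies of $\mathbb{P}^1_k$ gives a stable curve with dual graph $\Gamma$. Its universal deformation lives over $R = k[\![t_e : e \in E]\!]$, where $t_e$ is the smoothing parameter of the node $e$. The classifying map $\Spec R \to \overline{\sfM}_{g,k}$ is flat, and the curve is smooth over $R' = R[1/\prod_e t_e]$ \cite[\S1, \S5]{DM69}.

An \emph{arc} is a local $k$-algebra homomorphism $\phi : R \to k[\![\pi]\!]$ with $\phi(t_e) \ne 0$ for all $e$. It extends to a map $R' \to K$, and so defines a smooth curve $C_\phi$ over $K$. We put $\ell(\phi) = (v(\phi(t_e)))_{e} \in \IZ_{>0}^E$.
\end{setup}

The following description of the Jacobians of these curves is classical.

\begin{theorem}
\label{thm: periods}
There is a symmetric bimultiplicative pairing $q : X \times X \to (R')^\times$ such that, for every arc $\phi$,
\begin{itemize}
\item[\upshape(a)] $v(\phi(q(x,y))) = \langle \nu(x,y), \ell(\phi) \rangle$ for all $x,y \in X$; and
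\item[\upshape(b)] $\Jac(C_\phi) \cong A(X, \phi \circ q)$ as principally polarized abelian varieties.
\end{itemize}
\end{theorem}

\noindent The pairing $q$ is the degeneration datum of the relative $\mathrm{Pic}^0$ over $R$, whose closed fibre is the split torus with character group $X$ \cite[Ch.~III]{FC90}. It is given explicitly by the periods of Manin and Drinfeld \cite{MD73}, which are constructed over $R'$ in \cite[\S3]{Ich00}. Part (a) is Grothendieck's formula for the monodromy pairing; see \cite[Thms.~2.3 and 2.9]{BR15}.

Since $R$ is factorial, every unit of $R'$ is a Laurent monomial in the $t_e$ times a unit of $R$. Applying (a) to the arcs $t_e \mapsto \pi^{\ell_e}$, for all $\ell \in \IZ_{>0}^E$, identifies the monomial:
\begin{equation}
\label{eqn: monomial}
q(x,y) \in t^{\nu(x,y)} R^\times .
\end{equation}

\subsection{Lifting}

\begin{proposition}
\label{prop: lifting}
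Let $\nu_1, \dots, \nu_\delta \in \IZ^E$ be linearly independent over $\IQ$, and let $q_i \in t^{\nu_i} R^\times$. Suppose that $\ell \in \IZ_{>0}^E$ satisfies $\langle \nu_i, \ell \rangle = 0$ for all $i$. Then there is an arc $\phi$ such that $\phi(q_i) = 1$ for all $i$ and $\ell(\phi)$ is a positive multiple of $\ell$.
\end{proposition}

\begin{proof}
Write $q_i = u_i t^{\nu_i}$. As the $\nu_i$ are independent, the homomorphism of $k$-tori $\IG_m^E \to \IG_m^\delta$ given by $z \mapsto (z^{\nu_i})_i$ is surjective. Hence the subscheme $F \subseteq \IG_m^E$ defined by the equations $u_i(0) z^{\nu_i} = 1$ is non-empty of pure dimension $n - \delta$. (It need not be reduced.) Choose $\zeta \in F(k)$ and consider the local homomorphism
\[
\theta : R \to D := k[\![s,\ z_e - \zeta_e : e \in E]\!], \qquad t_e \mapsto s^{\ell_e} z_e .
\]
The ring $D$ has dimension $n+1$, and the $z_e$ are units in it. Because $\langle \nu_i, \ell \rangle = 0$, the powers of $s$ in $\theta(t^{\nu_i})$ cancel, so that
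\[
h_i := \theta(q_i) - 1 = \theta(u_i) z^{\nu_i} - 1
\]
lies in $D$ and is congruent to $u_i(0) z^{\nu_i} - 1$ modulo $s$. Thus $D/(s,h_1,\dots,h_\delta) = \widehat{\mathcal{O}}_{F,\zeta}$.

Lift a system of parameters of $\widehat{\mathcal{O}}_{F,\zeta}$ to $h_{\delta+1}, \dots, h_n \in D$, so that $D/(s,h_1,\dots,h_n)$ is Artinian. Let $\fp$ be a prime minimal over $(h_1,\dots,h_n)$. By Krull's theorem it has height at most $n$, so it is not maximal. It follows that $s \notin \fp$ and that $D/\fp$ is a complete local domain of dimension one. Its normalization is therefore isomorphic to $k[\![\pi]\!]$. The composite $\phi : R \to D \to k[\![\pi]\!]$ is an arc with $\ell(\phi) = v(s)\,\ell$, and $\phi(q_i) = 1$ because $h_i \in \fp$.
\end{proof}

\section{Transversality Results}
\label{sec: transversality}

In this section varieties are taken over $\IC$, with their evident $\IQ$-structures. Let $S$ be the space of symmetric $g \times g$ matrices. Let $B \subseteq S$ be the subspace of block diagonal matrices with blocks of sizes $g_1, \dots, g_m$, so that $\dim S/B = \delta$. Let
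\[
W = \{ Q \in S : Q_{ab} = 0 \text{ whenever } |a-b| > 2 \},
\]
which has dimension $g + (g-1) + (g-2) = n$. We write $S_r$, $B_r$ and $W_r$ for the loci of matrices of rank exactly $r$ in these spaces. For $P \in \Mat_g$, define the linear map
\[
\beta_P : W \to S/B, \qquad Q \mapsto P^{\mathsf T} Q P \bmod B .
\]

\subsection{Two Inequalities}

The proof of the first inequality is borrowed from Roth's construction of rank-metric codes \cite{Rot91}.

\begin{lemma}
\label{lem: rank}
For every $r \ge 0$ we have $\dim W_r \le 3r$.
\end{lemma}

\begin{proof}
Let $W' \subseteq W$ be the subspace cut out by the $3r$ equations
\[
\sum_{a=1}^{g-d} a^j\, Q_{a,a+d} = 0 \qquad (0 \le d \le 2,\ \ 0 \le j < r).
\]
Given a non-zero $Q \in W'$, take the largest $d$ for which the diagonal $(Q_{a,a+d})_a$ is non-zero. Since Vandermonde matrices are invertible, this diagonal has more than $r$ non-zero entries. Each of them is the last non-zero entry of its row, and they lie in distinct rows and columns, so $\rank Q > r$. Thus $W'$ meets the closed cone $\{Q \in W : \rank Q \le r\}$ only at the origin, and this cone has dimension at most $3r$.
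\end{proof}

The second says that the hypothesis $\delta(\bg) < 3g-3$ passes to smaller tuples.

\begin{lemma}
\label{lem: partition}
If $0 \le c_j \le g_j$ for all $j$ and $c = \sum_j c_j \ge 2$, then $\delta(\bc) < 3c-3$.
\end{lemma}

\begin{proof}
Suppose that $\delta(\bc) \ge 3c-3$. If some $c - c_j$ were equal to $0$, $1$ or $2$, then $\delta(\bc)$ would be at most $0$, $c-1$ or $2c-3$ respectively, which is too small. So $c - c_j \ge 3$ for all $j$. Raising $c_j$ by one raises $\delta(\bc)$ by $c - c_j$, and therefore preserves the inequality $\delta(\bc) \ge 3c-3$. Repeating until $\bc = \bg$ gives a contradiction.
\end{proof}

\subsection{Transversal Block Decompositions}

\begin{proposition}
\label{prop: generic}
For general $P \in \GL_g(\IC)$, the map $\beta_P$ is surjective and its kernel contains an invertible matrix.
\end{proposition}

\begin{proof}
Consider the incidence variety
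\[
I = \{ (P,Q) \in \GL_g \times W : P^{\mathsf T} Q P \in B \},
\]
and let $I_r \subseteq I$ be the locus where $Q$ has rank $r$. Put $c = g-r$. Recall that $S_r$ is a single $\GL_g$-orbit, of codimension $\binom{c+1}{2}$ in $S$. Applying this to each block, we see that $B_r$ has codimension $\sum_j \binom{c_j+1}{2}$ in $B$ for some tuple $\bc$ with $0 \le c_j \le g_j$ and $\sum_j c_j = c$. The fibre of $I$ over $Q \in W_r$ is the preimage of $B_r$ under the orbit map $\GL_g \to S_r$ of $Q$. It therefore has dimension
\[
g^2 - \dim S_r + \dim B_r = g^2 - \delta + \delta(\bc),
\]
and hence
\[
\dim I_r \le g^2 - \delta + \big( \dim W_r + \delta(\bc) \big).
\]
If $c = 0$, the term in parentheses equals $n$. If $c = 1$, it is less than $n$, since $\delta(\bc) = 0$ and $W$ contains the identity matrix. If $c \ge 2$, it is less than $3r + (3c-3) = n$ by Lemmas~\ref{lem: rank} and~\ref{lem: partition}. Consequently
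\[
\dim I \le g^2 + (n - \delta) \qquad \text{and} \qquad \dim (I \smallsetminus I_g) < g^2 + (n - \delta).
\]

Now project to $\GL_g$. The fibre of $I$ over $P$ is $\ker \beta_P$, which has dimension at least $n - \delta$. By the first bound, equality holds for general $P$, which means that $\beta_P$ is surjective. By the second, for general $P$ the singular matrices in $\ker \beta_P$ form a set of dimension less than $n-\delta$, so they do not exhaust it.
\end{proof}

\begin{proposition}
\label{prop: rational}
Let $\Omega \subseteq W(\IR)$ be an open cone. Then there is a matrix $P \in \Mat_g(\IZ)$ with $p \nmid \det P$ such that $\beta_P$ is surjective and $\ker \beta_P$ contains a rational point of $\Omega$.
\end{proposition}

\begin{proof}
We first find a real $P$. Let $O \subseteq \Mat_g \times W$ be the Zariski open set of pairs $(M,Q)$ for which the leading principal minors of $M^{\mathsf T} Q M$ of sizes $g_1, g_1+g_2, \dots, g$ are non-zero. On $O$, the block Gram--Schmidt process gives a unique block upper triangular matrix $T$, with identity blocks on the diagonal, such that $(MT)^{\mathsf T} Q (MT) \in B$. The map $\rho(M,Q) = MT$ is a morphism $O \to \GL_g$ defined over $\IQ$.

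The pairs for which $\beta_{\rho(M,Q)}$ is surjective form a Zariski open subset $O' \subseteq O$. It is non-empty: if $P$ is as in Proposition~\ref{prop: generic} and $Q \in \ker \beta_P$ is invertible, then $(P,Q) \in O$ and $\rho(P,Q) = P$. Since $\Mat_g(\IR) \times \Omega$ is Zariski dense in the affine space $\Mat_g \times W$, it contains a point $(M,Q)$ of $O'$. Then $\rho(M,Q)$ belongs to
\[
\mathcal{P} = \{ P \in \Mat_g(\IR) : \beta_P \text{ is surjective and } \ker \beta_P \cap \Omega \ne \emptyset \}.
\]

The set $\mathcal{P}$ is open in the real topology, because the kernel of a surjective linear map varies continuously with the map. It therefore meets the dense subset $1 + p \Mat_g(\IZ_{(p)})$. Multiplying by an integer prime to $p$ to clear denominators, we obtain an integral $P \in \mathcal{P}$ with $p \nmid \det P$. Now $\ker \beta_P$ is defined over $\IQ$ and meets the open set $\Omega$, so it contains a rational point of $\Omega$.
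\end{proof}

\section{Proof of Theorem~\ref{thm: main}}

\subsection{Choice of the graph}

\begin{construction}
\label{constr: graph}
Draw a triangle with vertices $0,1,2$ on the sphere. For $a = 3, \dots, g$ in turn, place a new vertex $a$ inside a face with corners $0, a-2, a-1$, and join it to these three corners. All faces of the resulting graph are triangles, and its edges are
\[
\{0,a\} \quad (1 \le a \le g) \qquad \text{and} \qquad \{a,b\} \quad (1 \le a < b \le g,\ \ b - a \le 2).
\]
Let $\Gamma$ be the planar dual, with its edges labelled by the same pairs. It is connected and trivalent, and its faces are labelled $0, \dots, g$.
\end{construction}

The oriented boundaries of the faces $1, \dots, g$ form a basis of $X = H_1(\Gamma,\IZ)$, which we use to identify $X$ with $\IZ^g$. For $e = \{a,b\}$ we then have $e(x) = \pm(x_a - x_b)$, where $x_0 := 0$. Given $\ell \in \IR^E$, define a symmetric matrix $Q_\ell$ by
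\begin{equation}
\label{eqn: Q}
x^{\mathsf T} Q_\ell\, y = \langle \nu(x,y), \ell \rangle = \sum_{\{a,b\} \in E} \ell_{ab}\, (x_a - x_b)(y_a - y_b).
\end{equation}
Its off-diagonal $(a,b)$ entry is $-\ell_{ab}$ if $|a-b| \le 2$ and zero otherwise, and its $a$-th row sums to $\ell_{0a}$. Hence $\ell \mapsto Q_\ell$ is a linear isomorphism $\IR^E \to W(\IR)$ defined over $\IQ$.

\subsection{Proof of density}

We place ourselves in Setup~\ref{setup}, with the graph of Construction~\ref{constr: graph}.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $U \subseteq \sfM_{g,k}$ be a non-empty open substack. Since $\overline{\sfM}_{g,k}$ is irreducible \cite{DM69} and $\Spec R \to \overline{\sfM}_{g,k}$ is flat, there is a non-zero $f \in R$ such that $\Spec R[1/f]$ maps into $U$.

By Dickson's lemma, only finitely many of the monomials $t^\mu$ occurring in $f$ are minimal under divisibility. Let $\Omega$ be the set of $\ell \in \IR_{>0}^E$ for which these minimal monomials have pairwise distinct weights $\langle \mu, \ell \rangle$. This is the complement of finitely many hyperplanes in $\IR_{>0}^E$, so it is an open cone. If $\phi$ is an arc with $\ell(\phi) \in \Omega$, then exactly one term of $f$ has least valuation under $\phi$. So $\phi(f) \ne 0$, and therefore
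\begin{equation}
\label{eqn: in U}
\ell(\phi) \in \Omega \quad \Longrightarrow \quad C_\phi \in U(K).
\end{equation}

Apply Proposition~\ref{prop: rational} to the image of $\Omega$ in $W(\IR)$. After scaling the rational point, we obtain $P \in \Mat_g(\IZ)$ and $\ell \in \Omega \cap \IZ^E$ such that $N := |\det P|$ is prime to $p$, the map $\beta_P$ is surjective, and $\beta_P(Q_\ell) = 0$. Divide the columns of $P$ into consecutive groups of sizes $g_1, \dots, g_m$, and let $X_j \subseteq X$ be the span of the $j$-th group. Then $X_1 \oplus \cdots \oplus X_m$ has index $N$ in $X$.

There are $\delta$ unordered pairs $\{x,y\}$ of columns lying in different groups. By \eqref{eqn: Q}, the linear forms $\langle \nu(x,y), - \rangle$ attached to these pairs are the coordinates of $\beta_P$. So the $\delta$ vectors $\nu(x,y)$ are linearly independent and orthogonal to $\ell$. In view of \eqref{eqn: monomial}, Proposition~\ref{prop: lifting} gives an arc $\phi$ with $\ell(\phi) \in \Omega$ and $\phi(q(x,y)) = 1$ for all these pairs. By bimultiplicativity, $\phi(q(X_i,X_j)) = 1$ for $i \ne j$.

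The curve $C_\phi$ lies in $U(K)$ by \eqref{eqn: in U}. By Theorem~\ref{thm: periods}(b) and Lemma~\ref{lem: splitting}, there are principally polarized abelian varieties $(A_j,\lambda_j)$ over $K$ of dimension $g_j$ and an isogeny $\psi : \prod_j A_j \to \Jac(C_\phi)$ of degree $N^{2g}$ with $\psi^*\lambda^{\mathrm{can}} = N^2 (\boxtimes_j \lambda_j)$. The point $C_\phi$ of $U$, the pairs $(A_j,\lambda_j)$, the isogeny $\psi$ and this identity all spread out over a finitely generated $k$-subalgebra of $K$. Specializing at a maximal ideal gives the required curve over $k = \overline{\IF}_p$.
\end{proof}

\begin{remark}
The argument does not reach the borderline case $\delta(\bg) = 3g-3$, which is also excluded in \cite[Thm.~1.2]{UY}. In that case a surjective $\beta_P$ has zero kernel, so there is no positive solution to lift.
\end{remark}

\end{document}
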